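# An elementary solution of the Grünbaum–Loewner centroid problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xiong and Yang proved that for every $n\ge3$ there is a smooth strictly convex body in $\mathbb R^n$ whose centroid is the centroid of exactly one hyperplane section. We give a short, self-contained proof that uses only calculus. The body has real-analytic boundary and is built from an explicit polynomial with four terms.

## 1. Introduction

Call a hyperplane section of a convex body $K\subset\mathbb R^n$ *balanced* if it has the same centroid as $K$. Let $\mu(n)$ be the least possible number of balanced sections. Grünbaum [4] asked whether $\mu(n)\ge n+1$, and Loewner [3, Problem 28] asked for the value of $\mu(n)$.

**Theorem.** *For every $n\ge3$ there is a strictly convex body in $\mathbb R^n$, with real-analytic boundary, that has exactly one balanced section. Moreover, $\mu(2)=3$ and $\mu(n)=1$ for all $n\ge3$.*

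**Previous results.** The planar case goes back to Bose [1] and Ehrhart [2], and the bound $\mu(n)\ge1$ is in [4]. Myroshnychenko, Tatarko and Yaskin [6] proved $\mu(n)=1$ for $n\ge5$, using Fourier transforms of distributions and non-intersection bodies.

The theorem itself, with $C^\infty$ boundary, is due to Wang, Xiong and Yang [8]. They construct a Morse function on the sphere and invert the hemispherical transform using spherical harmonics and Sobolev embedding. They then control a nonlinear error by a $C^2$ bound for that transform and the stability of Morse functions. Jiao and Zhu [5, §5] later proved an exact realization theorem that can replace this last step. It still inverts the hemispherical transform, and it chooses a correction in $\mathbb R^n$ by solving a nonlinear equation for the centroid.

**What is new.** Our contribution is the proof and the explicit example. There are three steps.

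1. A single function of one variable makes the first moments of the body and of all its sections through the origin *exactly linear* in the perturbation (Lemma 1).
2. We write down a polynomial plane curve with mean zero and increasing distance from the origin (Lemma 2).
3. Rescaling its four coefficients gives the perturbation, and we compute all its moments directly (Lemma 3).

No spherical harmonics, inversion theorems, Sobolev spaces or Morse theory are needed, and no result from the papers above is used. Section 5 includes the classical proofs of $\mu(n)\ge1$ and $\mu(2)=3$.

**Ideas taken from earlier work.** The fact that section moments depend only on the odd part of the $n$-th power of the radial function is exploited in [6]. Using the even part to fix the centroid appears in [5]; Lemma 1 does this pointwise, by one rule for all perturbations. The use of a linear function whose direction turns with the height comes from [8], and a similar twist occurs in Sloan's Gömböc [7]. The curve in Lemma 2 is modelled on the cubic Butterworth polynomial of filter theory.

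**Notation.** Let $S$ be the unit sphere of $\mathbb R^n$. Integrals are taken with respect to the Lebesgue or surface measure of the appropriate dimension. For a function $h$ on $S$ and a linear subspace $E$, put
$$M_h(E)=\int_{S\cap E}h(\theta)\,\theta\,d\theta .$$

## 2. From a polynomial to a body

**Lemma 1.** *Let $h$ be an odd polynomial on $\mathbb R^n$. For every small $\varepsilon>0$ there is a strictly convex body $K$, with real-analytic boundary and $0\in\operatorname{int}K$, such that*
$$\int_{K\cap E}x\,dx=\varepsilon M_h(E)$$
*for every linear subspace $E$ of dimension $n-1$ or $n$.*

*Proof.* We first find a real-analytic function $R$ near $0$ with $R(0)=1$ and
$$\int_{R(-s)}^{R(s)}r^d\,dr=2s\qquad\text{for both } d=n-1 \text{ and } d=n. \tag{1}$$
Consider the two polynomial equations
$$\int_{-q}^{q}(p+s\tau)^d\,d\tau=2,\qquad d=n-1,\ n,$$
in the unknowns $p,q$. At $s=0$ they read $2qp^d=2$. They have the solution $p=q=1$, where the Jacobian determinant is $-4$. The implicit function theorem gives a unique local solution $p(s),q(s)$, which is analytic. The equations are unchanged by $s\mapsto-s$, so $p$ and $q$ are even. Put $R(s)=p(s)+sq(s)$. The substitution $r=p+s\tau$ gives (1).

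Now let
$$\rho(\theta)=R(\varepsilon h(\theta)),\qquad K=\{r\theta:\ \theta\in S,\ 0\le r\le\rho(\theta)\}.$$
Let $d=\dim E$. Using polar coordinates in $E$, then pairing $\theta$ with $-\theta$, and then applying (1) and the oddness of $h$, we get
$$\int_{K\cap E}x\,dx=\int_{S\cap E}\theta\int_0^{\rho(\theta)}r^d\,dr\,d\theta
=\frac12\int_{S\cap E}\theta\int_{\rho(-\theta)}^{\rho(\theta)}r^d\,dr\,d\theta=\varepsilon M_h(E).$$

For small $\varepsilon$ the function $\rho$ is positive and analytic, so $0\in\operatorname{int}K$ and $\partial K$ is analytic. Finally, $K=\{G\le1\}$, where $G(x)=|x|^2/\rho(x/|x|)^2$ and $G(0)=0$. Away from the origin, the Hessian of $G$ is homogeneous of degree $0$, is continuous in $(\varepsilon,x)$, and equals $2I$ when $\varepsilon=0$. By compactness of $S$, it is positive definite on $\mathbb R^n\setminus\{0\}$ for small $\varepsilon$. Since $G$ is $C^1$ on $\mathbb R^n$, it is strictly convex, and hence so is $K$. ∎

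It remains to find an odd polynomial $h$ with $M_h(\mathbb R^n)=0$ and with $M_h(E)=0$ for exactly one hyperplane $E$.

## 3. A plane curve

**Lemma 2.** *There is an even polynomial map $A:\mathbb R\to\mathbb R^2$ such that, with $B(r)=(rA(r))'$,*
$$\int_0^\pi A(\sin\varphi)\sin^n\varphi\,d\varphi=0, \tag{2}$$
$$\langle A(r),B(r)\rangle>0\quad\text{for all } r. \tag{3}$$

*Proof.* Let $I_m=\int_0^\pi\sin^m\varphi\,d\varphi$. For an even integer $k>0$ put
$$A(r)=\Big(1-ar^{2k},\ \sqrt{2a}\,\big(r^k-br^{3k}\big)\Big),\qquad a=\frac{I_n}{I_{n+2k}},\quad b=\frac{I_{n+k}}{I_{n+3k}}.$$
Then (2) holds by the choice of $a$ and $b$. Wallis' formula $I_m\sim\sqrt{2\pi/m}$ shows that $a\to\infty$ and $b\to\sqrt3$ as $k\to\infty$. Fix $k$ with $a\ge4b$. Then the even polynomial
$$|A(r)|^2=1+a(a-4b)\,r^{4k}+2ab^2\,r^{6k}$$
has nonnegative coefficients. Hence $\langle A,B\rangle=|A|^2+\frac r2\big(|A|^2\big)'\ge1$. ∎

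*Remark.* One may take $k=24(n+1)$. Indeed, $I_{m+2}/I_m=\frac{m+1}{m+2}$, and the square of this ratio lies between $\frac m{m+2}$ and $\frac{m+1}{m+3}$. Telescoping gives $a^2\ge\frac{n+2k+1}{n+1}=49$ and $16b^2\le16\,\frac{n+3k}{n+k}<48$.

## 4. The example

Let $n\ge3$. Regard $A$ and $B$ as maps into $\mathbb R^{n-1}\supseteq\mathbb R^2$, and let $\Sigma$ be the unit sphere of $\mathbb R^{n-1}$. For even $j\ge0$ put
$$c_j=\int_\Sigma y_1^j\,y_2^2\,dy>0 .$$
Let $\gamma$ be the polynomial map obtained from $A$ by dividing the coefficient of $r^j$ by $c_j$. Define
$$h(x,t)=\langle\gamma(t),x\rangle,\qquad (x,t)\in\mathbb R^{n-1}\times\mathbb R .$$
Since $\gamma$ is even, $h$ is odd. Explicitly,
$$h(x,t)=x_1\Big(\frac1{c_0}-\frac{a\,t^{2k}}{c_{2k}}\Big)+\sqrt{2a}\;x_2\Big(\frac{t^k}{c_k}-\frac{b\,t^{3k}}{c_{3k}}\Big).$$

**Lemma 3.** *We have $M_h(\mathbb R^n)=0$. A linear hyperplane $E$ satisfies $M_h(E)=0$ if and only if it is orthogonal to the nonzero vector $(A(1),0)$.*

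*Proof.* The integral of $y_1^{j+1}y_2$ over $\Sigma$ is unchanged by rotations of the $(y_1,y_2)$-plane. Differentiating with respect to the angle gives $\int_\Sigma y_1^{j+2}\,dy=(j+1)c_j$. Therefore
$$\int_\Sigma y_iy_l\,\gamma(ry_1)\,dy=
\begin{cases}
B(r), & i=l=1,\\
A(r), & i=l\ge2,\\
0, & i\ne l.
\end{cases}\tag{4}$$
The first two cases follow by comparing coefficients of $r^j$. In the third, the integrand is odd in a variable other than $y_1$.

*The whole space.* We have $h(\theta)\theta_l=\sum_{i<n}\gamma_i(\theta_n)\theta_i\theta_l$. Each term with $i\ne l$ is odd in $\theta_i$ and has integral zero over $S$. So the last coordinate of $M_h(\mathbb R^n)$ vanishes, and for $l<n$ the $l$-th coordinate is
$$\int_S\gamma_l(\theta_n)\,\theta_l^2\,d\theta=\int_S\gamma_l(\theta_1)\,\theta_2^2\,d\theta=\int_0^\pi A_l(\sin\varphi)\sin^n\varphi\,d\varphi=0 .$$
The first equality permutes coordinates. The second uses (4) and the spherical coordinates $\theta=(y\sin\varphi,\cos\varphi)$, $y\in\Sigma$, in which $d\theta=\sin^{n-2}\varphi\,d\varphi\,dy$. The third is (2).

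*Hyperplanes.* Write a unit normal of $E$ as $(rv_1,-\sigma)$, where $v_1\in\Sigma$, $r\ge0$ and $r^2+\sigma^2=1$. Extend $v_1$ to an orthonormal basis $v_1,\dots,v_{n-1}$ of $\mathbb R^{n-1}$. Then
$$(\sigma v_1,r),\ (v_2,0),\ \dots,\ (v_{n-1},0)$$
is an orthonormal basis of $E$. At the point of $S\cap E$ with coordinates $y\in\Sigma$ in this basis, $h$ takes the value
$$\big\langle\gamma(ry_1),\ \sigma y_1v_1+y_2v_2+\dots+y_{n-1}v_{n-1}\big\rangle .$$
By (4), the coordinates of $M_h(E)$ in the same basis are
$$\sigma\langle B(r),v_1\rangle,\quad\langle A(r),v_2\rangle,\quad\dots,\quad\langle A(r),v_{n-1}\rangle .$$
The last $n-2$ of them vanish exactly when $A(r)$ is a multiple of $v_1$. In that case $\langle B(r),v_1\rangle\ne0$ by (3), so the first vanishes exactly when $\sigma=0$, that is, when $r=1$. Also $A(1)\ne0$ by (3). Thus $M_h(E)=0$ if and only if the normal is $\pm(A(1),0)/|A(1)|$. ∎

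**Proof of the first assertion of the theorem.** Apply Lemma 1 to $h$. By Lemma 3, the resulting body $K$ has centroid $0$. A balanced section must therefore lie in a hyperplane $E$ through $0$, and $K\cap E$ is balanced if and only if $M_h(E)=0$. By Lemma 3, there is exactly one such $E$. ∎

## 5. The classical bounds

To finish, we recall why $\mu(n)\ge1$ and $\mu(2)=3$; compare [4], [6, §3] and [8, §2]. Let $K$ be any convex body with centroid $0$.

**At least one section is balanced.** Choose $u\in S$ to maximize the volume of $K\cap\{\langle x,u\rangle\ge0\}$, and let $v\perp u$ be a unit vector. Use cylindrical coordinates $x=\tau(v\cos\varphi+u\sin\varphi)+z$, with $\tau\ge0$ and $z\perp u,v$. Put
$$m(\varphi)=\iint\mathbf 1_K(x)\,\tau\,d\tau\,dz .$$
Since $0\in\operatorname{int}K$, each hyperplane through $0$ meets $\partial K$ in a set of $(n-1)$-dimensional measure zero. So $m$ is continuous by dominated convergence. The integral $\int_\alpha^{\alpha+\pi}m(\varphi)\,d\varphi$ is the volume of the part of $K$ in a rotating half-space, and it is maximal at $\alpha=0$. Hence
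$$0=m(0)-m(\pi)=\int_{K\cap u^\perp}\langle x,v\rangle\,dx .$$
As $v$ was arbitrary, $K\cap u^\perp$ is balanced. With Section 4, this gives $\mu(n)=1$ for $n\ge3$.

**The plane.** Let $\rho(\varphi)$ be the radial function of $K\subset\mathbb R^2$, and put $g(\varphi)=\rho(\varphi)^3-\rho(\varphi+\pi)^3$. Balanced chords correspond to zeros of $g$ modulo $\pi$. Since the centroid is $0$, for every $\alpha$ we have
$$\int_\alpha^{\alpha+\pi}g(\varphi)\sin(\varphi-\alpha)\,d\varphi=\int_0^{2\pi}\rho(\varphi)^3\sin(\varphi-\alpha)\,d\varphi=0 .$$
Suppose $g$ has at most two zeros modulo $\pi$. Because $g(\varphi+\pi)=-g(\varphi)$, its number of sign changes modulo $\pi$ is odd. So there is exactly one, say at $\alpha$. Then the first integrand has constant sign on $(\alpha,\alpha+\pi)$ apart from at most one zero, a contradiction. Thus $\mu(2)\ge3$.

For an equilateral triangle $T$ centred at $0$, the endpoints of balanced chords are the six points of $\partial T\cap\partial(-T)$. So $T$ has exactly three balanced chords, and $\mu(2)=3$. This completes the proof of the theorem. ∎
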